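\documentclass[11pt]{article}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\congest}{\textsc{Congest}\xspace}

\title{A Simple Distributed Approximation of Minimum\\ 2-edge-connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum weight 2-edge-connected spanning subgraph (2-ECSS) problem asks for the cheapest spanning subgraph that survives the failure of any one edge. Dory (PODC 2018) gave a randomized $O(\log n)$-approximation that runs in $O((D+\sqrt n)\log^2 n)$ rounds of the \congest model, on graphs with $n$ vertices and diameter $D$. That algorithm and its successors simulate iterative set cover algorithms.

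We give a short proof of a stronger statement: there is a deterministic $17$-approximation that runs in $O(D+\sqrt n\log n)$ rounds. The algorithm cuts a minimum spanning tree into small parts, solves a covering problem inside each part, and combines the answers after one broadcast.
\end{abstract}

\section{Introduction}

A minimum spanning tree (MST) is the cheapest way to connect a network, but it tolerates no failures. In the weighted 2-ECSS problem we look for the cheapest spanning subgraph that stays connected when any one edge is lost. The problem is NP-hard and has a sequential 2-approximation \cite{KV94}.

The distributed algorithms closest to ours compute an MST and then add edges until it has no bridges. The second stage is the weighted \emph{tree augmentation problem} (TAP). Censor-Hillel and Dory \cite{CD17} obtained a 3-approximation for 2-ECSS in this way, in time that grows with the height of the MST, which can be $\Theta(n)$. They also showed that $\widetilde\Omega(D+\sqrt n)$ rounds are needed for any polynomial approximation ratio.

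Dory \cite{Dory18} was the first to nearly match this lower bound, with an $O(\log n)$-approximation that takes $O((D+\sqrt n)\log^2 n)$ rounds w.h.p. It simulates the greedy set cover algorithm, breaks symmetry by random voting, and bounds the number of iterations with a potential function. Dory and Ghaffari \cite{DG19} then gave a deterministic $(5+\epsilon)$-approximation in $O((D+\sqrt n)\log^2 n/\epsilon)$ rounds. It is a primal-dual algorithm on a layering of the tree, with a deletion phase that computes maximal independent sets in a virtual graph. The second algorithm of \cite{DG19} and the algorithm of \cite{DG23} for higher connectivity are again randomized greedy algorithms.

In this paper we show that no iterative covering procedure is needed.

\subsection{Our contributions}

\begin{restatable}{theorem}{main}\label{thm:main}
Weighted 2-ECSS has a deterministic $17$-approximation algorithm that runs in $O(D+\sqrt n\log n)$ rounds of the \congest model.
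\end{restatable}

This implies the main theorem of \cite{Dory18} (Theorem 1.1 there) under the same assumptions, with a better ratio, fewer rounds and no randomness. Our constant is larger than that of \cite{DG19}, and our round bound is smaller by at least a logarithmic factor. We do not address the results of \cite{Dory18} on connectivity three and higher.

The proof relies only on pipelining over trees and on the MST algorithm of Kutten and Peleg. The ratio comes from three one-time losses: a factor 2 for rounding the weights, a factor 2 for splitting tree paths into vertical paths, and a factor 4 for cutting those paths at the boundaries of the parts. The resulting problem is solved exactly, and the MST adds 1.

\subsection{Additional related work}

Most of our ingredients are known. Our contribution is to combine them into a restricted covering problem that is within a constant factor of TAP and can be solved without iterating.

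\medskip\noindent\textbf{Vertical paths:} Splitting a non-tree edge at the lowest common ancestor of its endpoints is the idea behind the classical 2-approximations for TAP \cite{FJ81,KT93}. The dynamic program for covering a tree by vertical paths is folklore.

\medskip\noindent\textbf{Short lists of edges:} Streaming algorithms for augmentation problems keep only the farthest-reaching edges for each vertex and weight class \cite{JKMV24,CJMV25}. We do the same for each subtree, and measure reach by the lowest and highest preorder numbers, as in the biconnectivity algorithm of Tarjan and Vishkin \cite{TV85}.

\medskip\noindent\textbf{Tree decompositions:} Our parts are a variant of the segments and highways of \cite{GP16,Dory18}, and of the bridges used in parallel tree contraction \cite{GMT88}. A split into local and global subproblems was used for unweighted TAP in \cite{CD17}. Aggregation over MST fragments (Claim~\ref{cl:agg}) is standard, see for example \cite{NS14}, and we include a proof.

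\subsection{Preliminaries}

\textbf{Problem definition:} The input is a 2-edge-connected graph $G=(V,E)$ with $n$ vertices and hop diameter $D$. As in \cite{Dory18}, the weights $w(e)$ are non-negative integers bounded by a polynomial in $n$. We seek a 2-edge-connected spanning subgraph of minimum total weight.

\medskip\noindent\textbf{The distributed model:} In each synchronous round, a vertex may send an $O(\log n)$-bit message over each incident edge. It starts out knowing its incident edges and their weights, and must learn which of them belong to the solution. We use two standard tools.

\begin{enumerate}[(T1)]
\item \emph{Pipelining} \cite{Peleg00}. The root of a tree of height $h$ can collect $\ell$ messages from the tree in $O(h+\ell)$ rounds. A BFS tree can be built in $O(D)$ rounds, and over it any $\ell$ messages can be \emph{broadcast} to all vertices in $O(D+\ell)$ rounds.
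\item \emph{MST with fragments} (Kutten and Peleg \cite{KP98}; see also \cite[Section 4]{Elkin17}). In $O(D+\sqrt n\log^* n)$ rounds one can deterministically compute an MST $T$ and a partition of $V$ into $O(\sqrt n)$ \emph{fragments}, each inducing a subtree of $T$ of diameter $O(\sqrt n)$. Every vertex learns its edges in $T$ and the id of its fragment.
\end{enumerate}

Using the BFS tree, all vertices learn $n$, the largest weight, the height of the BFS tree and its root $r$ in $O(D)$ rounds. Hence they can agree on the number of rounds allotted to each step.

\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:overview} reduces 2-ECSS to covering a tree by paths and outlines the approach. Section~\ref{sec:alg} gives the algorithm and its analysis. Section~\ref{sec:disc} lists open questions.

\section{Technical overview}\label{sec:overview}

Root the MST $T$ at $r$. Let $p(x)$ be the parent of $x$ and $T_x$ its set of descendants; a vertex is its own ancestor and descendant. The edges outside $T$ are called \emph{links}. A link \emph{covers} a vertex $x\ne r$ if exactly one of its endpoints is in $T_x$, that is, if it reconnects $T$ when the edge $\{x,p(x)\}$ fails. An \emph{augmentation} is a set $A$ of links that covers every $x\neq r$. In that case $T\cup A$ is 2-edge-connected.

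\begin{claim}\label{cl:reduce}
Let $A$ be an augmentation with $w(A)\le\alpha\, w(A^*)$ for every augmentation $A^*$. Then $T\cup A$ is an $(\alpha+1)$-approximation for 2-ECSS.
\end{claim}

\begin{proof}
Let $H^*$ be an optimal 2-ECSS. It contains a spanning tree, so $w(T)\le w(H^*)$. For each $x\ne r$, at least two edges of $H^*$ leave $T_x$, and at most one of them is in $T$. So $H^*\setminus T$ is an augmentation, and $w(A)\le\alpha\,w(H^*)$.
\end{proof}

\noindent\textbf{Vertical paths and prices.}
Let $\hat w(e)$ be the smallest number in $\{0,1,2,4,8,\dots\}$ that is at least $w(e)$. Then $w(e)\le\hat w(e)\le 2w(e)$, and there are $O(\log n)$ possible rounded weights.

A \emph{vertical path} is a set $Q=\{x,p(x),p(p(x)),\dots,z\}$ of non-root vertices, with \emph{bottom} $x$ and \emph{top} $z$ (possibly $x=z$). A link \emph{covers} $Q$ if it covers all its vertices. Equivalently,
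\begin{equation}\label{eq:cover}
\text{the link has one endpoint in $T_x$ and the other outside $T_z$.}
\end{equation}
The \emph{price} $c(Q)$ is the minimum of $\hat w(e)$ over links $e$ that cover $Q$, or $\infty$ if there is none. A link attaining the minimum is a \emph{witness} for $Q$. Single vertices have finite price because $G$ is 2-edge-connected. The price of a family of paths is the sum of their prices. If a family of finite price covers $V\setminus\{r\}$, then one witness per path gives an augmentation whose weight is at most that price.

\medskip\noindent\textbf{Restricting the paths.}
We cut the tree into parts of size $O(\sqrt n)$. Some of them, $O(\sqrt n)$ in number, are paths called highways. We allow only vertical paths that stay inside one part or consist of whole highways. Every vertical path is a union of four allowed ones, so the restriction costs little. After the restriction, the choices inside a highway matter to the rest of the tree through a single number, the price of covering that highway from within. These numbers are computed locally, and the remaining instance is small enough to broadcast.

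\section{2-ECSS}\label{sec:alg}

We name the vertices $1,\dots,n$ in a preorder of $T$, so that each $T_x$ is an interval of integers starting at $x$.

\medskip\noindent\textbf{The parts.}
Let $s=\lceil\sqrt n\,\rceil$, \emph{mark} the multiples of $s$, and let $M(x)$ be the set of marked vertices in $T_x$. We partition $V\setminus\{r\}$ into \emph{parts} of two kinds.
\begin{itemize}
\item A \emph{bush} is a maximal set $T_x$ that contains no marked vertex.
\item A \emph{highway} is a maximal set $P$ of non-root vertices that all have the same non-empty set $M(x)$. We write $M(P)$ for this set.
\end{itemize}
For highways $P,P'$ with $M(P)\subseteq M(P')$, let
\[
R(P,P')=\{x\ne r:\ M(P)\subseteq M(x)\subseteq M(P')\}.
\]
This is a union of highways, and $R(P,P)=P$. The next claim is proved in Section~\ref{sec:dec}.

\begin{claim}\label{cl:parts}
Each $R(P,P')$ is a vertical path from the bottom of $P$ to the top of $P'$. Each part induces a subtree of $T$ with at most $s$ vertices. There are at most $2\sqrt n$ highways.
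\end{claim}

We call the paths $R(P,P')$ \emph{long}, and the vertical paths contained in one part \emph{short}. A path is \emph{admissible} if it is short or long. The \emph{leader} of a part is its vertex closest to $r$.

\medskip\noindent\textbf{The lists.}
For a vertex $x$ and a rounded weight $\tau$, consider the pairs $(v,u)$ such that $u\in T_x$ and $\{u,v\}$ is a link with $\hat w(\{u,v\})=\tau$. If there are any, keep the lexicographically smallest and largest. The \emph{list} $L(x)$ consists of the $O(\log n)$ links kept over all $\tau$, together with their rounded weights.

\medskip
The algorithm has four steps. Ties are broken by a fixed rule common to all vertices.

\medskip
\noindent\fbox{\parbox{0.975\textwidth}{
\begin{enumerate}
\item Compute the MST $T$. Each vertex $x$ learns the interval $T_x$ and the list $L(x)$.
\item The leader of each part $P$ collects $T_x$ and $L(x)$ for all $x\in P$. It finds a cheapest cover $\mathcal C_P$ of $P$ by short paths. Let $c_P$ be the price of this cover.
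\item The leader $z$ of each highway $P$ broadcasts $c_P$, $T_z$ and $L(x)$, where $x$ is the bottom of $P$. Every vertex finds the same family $\mathcal B$ of long paths that minimizes
\[
\sum_{Q\in\mathcal B}c(Q)\ +\sum_{\text{highways $P$ not covered by $\mathcal B$}}c_P .
\]
\item Let $\mathcal C$ consist of $\mathcal B$ and of the paths of $\mathcal C_P$ for all parts $P$ not covered by $\mathcal B$. Let $A$ consist of one witness for each path of $\mathcal C$. Output $T\cup A$.
\end{enumerate}}}

\subsection{Efficient implementation}\label{sec:impl}

We first show that the lists determine all prices.

\begin{claim}\label{cl:list}
If a vertical path $Q$ with bottom $x$ has finite price, then $L(x)$ contains a witness for $Q$.
\end{claim}

\begin{proof}
Let $z$ be the top of $Q$ and let $\{u,v\}$ be a witness, with $u\in T_x$ and $v\notin T_z$. Since $T_z$ is an interval, $v$ is either smaller than all its elements or larger than all of them. In the first case let $(v',u')$ be the smallest pair kept by $x$ for $\tau=c(Q)$, so $v'\le v$. In the second case take the largest pair, so $v'\ge v$. Either way $u'\in T_x$ and $v'\notin T_z$, so $\{u',v'\}$ is a witness by \eqref{eq:cover}.
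\end{proof}

Thus a vertex that knows $L(x)$ and $T_z$ can find the price of the path from $x$ to $z$, and a witness if there is one. Step 1 uses the following routine.

\begin{claim}\label{cl:agg}
Given (T2), the tree can be rooted at $r$ and the following tasks can be performed.
\begin{enumerate}[(a)]
\item Suppose each vertex holds $q\geq 1$ values of $O(\log n)$ bits. In $O(D+q\sqrt n)$ rounds, every $x$ learns the sum, minimum or maximum of each of the $q$ values over $T_x$.
\item In $O(D+\sqrt n)$ rounds, every $x$ learns its preorder number and the interval $T_x$.
\end{enumerate}
\end{claim}

\begin{proof}
Broadcast the fragment id of $r$ and the $O(\sqrt n)$ edges of $T$ between fragments, with the fragment ids of their endpoints. Now everyone knows the tree of fragments. In particular, everyone knows the \emph{head} of each fragment, which is its vertex closest to $r$, and the parent of that head. A flood from each head orients its fragment. This takes $O(D+\sqrt n)$ rounds.

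(a) Aggregate the values within each fragment, and broadcast the $O(q\sqrt n)$ results. For a head $y\ne r$, the set $T_y$ is a known union of fragments. So $p(y)$ can compute the aggregate over $T_y$ and merge it into its own value. One more leaves-to-head pass within each fragment then gives every $x$ the aggregate over $T_x$. The passes take $O(\sqrt n)$ rounds for each of the $q$ values.

(b) Compute all sizes $|T_x|$ by (a). Every vertex orders its children and tells each child $y$ the number $\delta(y)=1+\sum|T_{y'}|$, where the sum is over the earlier children $y'$. Put $\delta(r)=1$. The preorder number of $x$ is the sum of $\delta$ over the ancestors of $x$. A head-to-leaves pass gives each $x$ the partial sum over its ancestors in its own fragment. For each head $y\neq r$, the vertex $p(y)$ broadcasts its partial sum. Then $x$ adds the numbers broadcast for those heads $y$ that are its ancestors, which it knows from the tree of fragments. Finally, $T_x=[x,\,x+|T_x|-1]$.
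\end{proof}

\begin{lemma}\label{lem:time}
The algorithm can be implemented in $O(D+\sqrt n\log n)$ rounds.
\end{lemma}

\begin{proof}
\emph{Step 1.} Apply (T2) and Claim~\ref{cl:agg}(b), and let neighbors exchange their intervals. For each $\tau$, every vertex $u$ takes the smallest and largest pair $(v,u)$ among its own links of rounded weight $\tau$, if it has any. The lists are the minima and maxima of these pairs over subtrees, so Claim~\ref{cl:agg}(a) with $q=O(\log n)$ computes them.

\emph{Step 2.} The interval $T_x$ determines $M(x)$. A vertex $x$ is in the same part as $p(x)$ exactly when $p(x)\neq r$ and $M(x)=M(p(x))$, so each vertex knows its neighbors in its part. The parts are disjoint subtrees with at most $s$ vertices. Hence all leaders collect their $O(s\log n)$ messages simultaneously, in $O(s\log n)$ rounds. By Claim~\ref{cl:list}, each leader then knows the prices of all short paths in its part.

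\emph{Step 3.} There are $O(\sqrt n\log n)$ messages to broadcast. They determine the sets $M(P)$, and hence which highways make up each long path. By Claim~\ref{cl:list}, they also determine the prices of all long paths.

\emph{Step 4.} The vertices that found the paths of $\mathcal C$ select their witnesses from the lists. To inform the endpoints, we send each selected link back the way it came. Suppose Steps 1--3 took $t$ rounds. For $i=t,\dots,1$, a vertex that knows $e\in A$, is not an endpoint of $e$, and first received $e$ in round $i$, returns $e$ to a neighbor that sent it in that round. This neighbor is an endpoint of $e$ or first received $e$ before round $i$. So $e$ eventually reaches an endpoint, which informs the other one. No edge carries more links than it did in round $i$, so this takes $O(t)$ rounds.
\end{proof}

\noindent\textbf{Remark:} The model does not charge for local computation, but ours takes polynomial time. Steps 2 and 3 both ask for a cheapest cover of a rooted forest by priced vertical paths. In Step 3, the nodes of the forest are the highways, ordered by inclusion of the sets $M(P)$, and the singleton $P$ is also available at price $c_P$. The least price $f(x)$ of covering the subtree of a node $x$ satisfies
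\[
f(x)=\min_{Q\ni x}\Big(\mathrm{price}(Q)+\sum_y f(y)\Big),
\]
where $y$ ranges over the descendants of $x$ that are outside $Q$ and have their parent in $Q$. Indeed, some path $Q$ must cover $x$, it misses the subtrees of these nodes $y$, and no vertical path meets two of those subtrees.

\subsection{The decomposition}\label{sec:dec}

\begin{proof}[Proof of Claim~\ref{cl:parts}]
All vertices of $R(P,P')$ are ancestors of $m=\min M(P)$. On the way from $m$ to $r$ the sets $M(x)$ only grow. So the conditions defining $R(P,P')$ select a consecutive stretch of this path, which begins with $P$ and ends with $P'$.

In particular, a highway $P$ is a path. If $x\in P$, then $T_x$ contains the interval $[x,m]$, whose only marked vertex is $m$. Hence $m-s<x\le m$, and $|P|\le s$. A bush is a subtree and is an interval with no multiple of $s$, so it has fewer than $s$ vertices.

Finally, the sets $M(P)$ are distinct and non-empty, and any two are nested or disjoint. Such a family of subsets of a $k$-element set has at most $2k-1$ members, and there are $k\le\sqrt n$ marked vertices.
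\end{proof}

\begin{lemma}\label{lem:four}
Every vertical path $Q$ is a union of at most four admissible paths.
\end{lemma}

\begin{proof}
The vertices $x\in Q$ with $M(x)=\emptyset$, if there are any, form a lowest stretch of $Q$. It lies in one bush, so it is short. The rest of $Q$, if non-empty, starts in a highway $P$ and ends in a highway $P'$ with $M(P)\subseteq M(P')$. It is therefore a subpath of $R(P,P')$. It consists of the short paths $Q\cap P$ and $Q\cap P'$ and of all the highways of $R(P,P')$ strictly between $P$ and $P'$. These highways, if there are any, form one long path.
\end{proof}

\subsection{Approximation ratio analysis}\label{sec:ratio}

\begin{lemma}\label{lem:opt}
The family $\mathcal C$ is a cheapest cover of $V\setminus\{r\}$ by admissible paths.
\end{lemma}

\begin{proof}
By construction, $\mathcal C$ is such a cover. Its price is the minimum found in Step 3 plus the sum of $c_P$ over the bushes. Consider any cover by admissible paths, and let $\mathcal B'$ be its long paths. These paths miss all bushes, and contain every highway that they meet. So each part $P$ not covered by $\mathcal B'$ is covered by the remaining paths, which are short, at a price of at least $c_P$. No short path serves two parts. The price of the cover is thus at least the objective of Step 3 at $\mathcal B'$ plus the sum of $c_P$ over the bushes.
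\end{proof}

\begin{lemma}\label{lem:ratio}
The set $A$ is an augmentation, and $w(A)\le 16\,w(A^*)$ for every augmentation $A^*$.
\end{lemma}

\begin{proof}
A link $e\in A^*$ covers exactly the vertices on the paths from its endpoints up to, but not including, their lowest common ancestor. These form at most two vertical paths, so by Lemma~\ref{lem:four} they are a union of at most eight admissible paths. Each of the eight is covered by $e$ and has price at most $\hat w(e)\le 2w(e)$. Taking these paths for all $e\in A^*$ gives a cover of $V\setminus\{r\}$ by admissible paths, of price at most $16\,w(A^*)$. By Lemma~\ref{lem:opt}, the price of $\mathcal C$ is no larger. The witnesses of $\mathcal C$ cover every non-root vertex, and their weight is at most the price of $\mathcal C$.
\end{proof}

Lemmas~\ref{lem:time} and~\ref{lem:ratio}, together with Claim~\ref{cl:reduce}, complete the proof.

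\main*

\noindent\textbf{Remark:} Only Claim~\ref{cl:reduce} uses the minimality of $T$. Any given spanning tree can be split into fragments by running (T2) with weight $0$ on its edges and weight $1$ elsewhere. So we also obtain a $16$-approximation for weighted TAP in the same time. In addition, for a constant $\epsilon>0$ we may round the positive weights up to numbers of the form $\lfloor(1+\epsilon/8)^j\rfloor$. There are still $O(\log n)$ rounded weights, and the ratios become $8+\epsilon$ for TAP and $9+\epsilon$ for 2-ECSS.

\section{Discussion}\label{sec:disc}

The factor $\log n$ in our round bound comes only from the length of the lists. We do not know whether a constant ratio can be achieved in the $O(D+\sqrt n\log^* n)$ rounds of (T2).

We have chosen the decomposition for the brevity of the proof and have not optimized the constant. It would be interesting to reach the ratio $3$ of \cite{CD17} in $\widetilde O(D+\sqrt n)$ rounds.

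Finally, for higher connectivity the near-optimal algorithm of \cite{DG23} is randomized and has a logarithmic ratio. Our argument uses the fact that the cuts to be covered are the edges of one tree, and we leave open whether it extends to that setting.

\end{document}
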